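\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\rsat}{rsat}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\title{The rainbow saturation number of every $k$-graph\\ is $O(n^{k-1}\sqrt{\log n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$, let $\rsat(n,H)$ be the least number of edges in an edge-coloured $k$-uniform hypergraph on $n$ vertices which has no rainbow copy of $H$, but acquires one whenever a new edge is added in any colour. Behague, Johnston, Letzter, Morrison, and Ogden proved that $\rsat(n,H)=O(n)$ when $k=2$. We prove that $\rsat(n,H)=O(n^{k-1}\sqrt{\log n})$ for every $k$ and every $H$. The exponent is best possible, and up to the factor $\sqrt{\log n}$ this is the rainbow analogue of Pikhurko's theorem on saturated hypergraphs. We remove this factor for almost all hypergraphs, and for a class containing all graphs and all complete, linear and $k$-partite hypergraphs. We also show that with a fixed number of colours the rainbow saturation number of a complete hypergraph has order $n^{k-1}\log n$.
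\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $k\ge2$ is fixed and a \emph{$k$-graph} is a $k$-uniform hypergraph. The \emph{saturation number} $\sat(n,H)$ of a non-empty $k$-graph $H$ is the least number of edges in a maximal $H$-free $k$-graph on $n$ vertices. It was determined for complete graphs by Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, and for the complete $k$-graphs $K_r^{(k)}$ by Bollob\'as~\cite{Bol}. K\'aszonyi and Tuza~\cite{KT} showed that it is at most linear for every graph. The extension of this bound to hypergraphs was conjectured by Tuza~\cite{Tuza} and proved by Pikhurko.

\begin{thm}[Pikhurko~\cite{Pik}]\label{thm:pik}
Every non-empty $k$-graph $H$ satisfies $\sat(n,H)=O(n^{k-1})$.
\end{thm}

This paper concerns the corresponding problem for rainbow copies, that is, copies whose edges have distinct colours. A $k$-graph whose edges are coloured from $\N$, not necessarily properly, is \emph{$H$-rainbow saturated} if it has no rainbow copy of $H$, while adding any non-edge in any colour produces one. The least number of edges in such a $k$-graph on $n$ vertices is the \emph{rainbow saturation number} $\rsat(n,H)$. When the only colours available are those of $[t]=\{1,\dots,t\}$, we write $\rsat_t(n,H)$.

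For graphs the order of magnitude of these functions is well understood. Barrus, Ferrara, Vandenbussche, and Wenger~\cite{BFVW} introduced $\rsat_t$ and found that it is quadratic for stars. For complete graphs it has order $n\log n$, by independent work of Ferrara et al.~\cite{Fer}, Gir\~ao, Lewis, and Popielarz~\cite{GLP}, and Kor\'andi~\cite{Kor}. Gir\~ao, Lewis, and Popielarz conjectured that an unlimited palette restores the bound of K\'aszonyi and Tuza, and Behague, Johnston, Letzter, Morrison, and Ogden~\cite{BJLMO} confirmed this: $\rsat(n,H)=O(n)$ for every non-empty graph $H$. See~\cite{CHLT,QLPX} for further results on graphs.

We are not aware of a general upper bound for any $k\ge3$, other than the trivial $\binom nk$. One difficulty is that Theorem~\ref{thm:pik} holds for all finite families of forbidden $k$-graphs, whereas its rainbow analogue fails completely for families. For example, if every rainbow $k$-graph with two edges is forbidden, then a saturated $k$-graph must be monochromatic and complete. A proof therefore has to use the fact that only one $k$-graph is forbidden.

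Our main result determines the largest possible exponent of a rainbow saturation number in every uniformity.

\begin{thm}\label{thm:main}
Every non-empty $k$-graph $H$ satisfies $\rsat(n,H)=O(n^{k-1}\sqrt{\log n})$.
\end{thm}

To see that the exponent cannot be lowered, suppose that every edge of $H$ shares $k-1$ vertices with another edge. In an $H$-rainbow saturated $k$-graph $G$, every non-edge then shares $k-1$ vertices with an edge. Hence $\binom nk\le(1+kn)|E(G)|$, and $\rsat(n,H)=\Omega(n^{k-1})$.

We have not been able to remove the factor $\sqrt{\log n}$ in general, but we can do so in many cases. Call $H$ \emph{tame} if, for every edge $e$ and every set $T$ of at least two vertices outside $e$, the number of edges $f$ with $f\setminus e=T$ is $0$, $1$, or the maximum possible value $\binom{k}{|T|}$. All graphs and all complete $k$-graphs are tame. So are all \emph{cancellative} $k$-graphs, those in which no edge contains the symmetric difference of two others. The latter include the $k$-partite $k$-graphs and, for $k\ge3$, the linear ones.

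\begin{thm}\label{thm:nolog}
We have $\rsat(n,H)=O(n^{k-1})$
\begin{enumerate}[label=\rm(\arabic*)]
\item for every non-empty tame $k$-graph $H$;
\item for a proportion $1-o(1)$ of the $k$-graphs $H$ with vertex set $[h]$, as $h\to\infty$.
\end{enumerate}
\end{thm}

The case $k=2$ of part (1) is the theorem of~\cite{BJLMO}, which we do not assume. Our last result shows that no fixed palette suffices for Theorem~\ref{thm:main}, and extends the theorem of~\cite{Fer,GLP,Kor} on complete graphs to all uniformities.

\begin{thm}\label{thm:finite}
If $H$ is a $k$-graph with minimum degree at least $2$ and $t\ge|E(H)|$ is fixed, then $\rsat_t(n,H)=O(n^{k-1}\log n)$. If $H=K_r^{(k)}$ with $r>k$, then $\rsat_t(n,H)=\Theta(n^{k-1}\log n)$.
\end{thm}

Our starting point is the construction of~\cite{GLP,BJLMO}, in which the vertices of one edge $e$ of $H$ are replaced by a large independent set. The use of several copies of the rest of $H$, sharing a palette with one spare colour, comes from~\cite{GLP}, where logarithmically many copies are also used. Giving unique colours to the triangles on $e$, and handling these by passing to a minimal induced subgraph, comes from~\cite{BJLMO}.

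There are three new obstacles in hypergraphs. First, edges which agree outside $e$ can meet $e$ in an arbitrary pattern, and giving them unique colours then supplies too many colours. We deal with this by combining an order-based colouring with hash functions indexed by the lines of an affine plane. Second, the spare colour may create a copy of $H$. We show that this can happen in only one way, which is usually excluded by maximising the degree sum of $e$. Third, this argument fails for some $k$-graphs with vertices of degree one, and these need further constructions.

Section~\ref{sec:prelim} contains some reductions and tools, and Section~\ref{sec:constr} describes the construction. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and Theorems~\ref{thm:nolog} and~\ref{thm:finite} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $H$ and $t$, logarithms are natural, and $n$ is always sufficiently large. We may therefore assume that $H$ has no isolated vertices. We name colours by whatever objects are convenient, with different objects standing for different colours.

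Following~\cite{BJLMO}, call a non-edge of an edge-coloured $k$-graph \emph{bad} if it can be added in some colour without creating a rainbow copy of $H$. The next observation appears there for graphs.

\begin{prop}\label{prop:absorb}
If an edge-coloured $k$-graph $G$ on $n$ vertices has no rainbow copy of $H$ and has $b$ bad non-edges, then $\rsat(n,H)\le|E(G)|+b$. The same holds for $\rsat_t$ if $G$ is coloured from $[t]$.
\end{prop}

\begin{proof}
Keep adding coloured edges for as long as this creates no rainbow copy of $H$. The result is saturated, and every added edge was bad in $G$.
\end{proof}

The \emph{kernel} $\ker(f)$ of an edge $f$ of $H$ is the set of its vertices of degree at least $2$, and its \emph{weight} is $w(f)=\sum_{v\in f}d_H(v)$. Having the same kernel is an equivalence relation on $E(H)$, whose equivalence classes we simply call \emph{classes}. An edge is \emph{single} if it is alone in its class. We say that $H$ is \emph{$j$-level} if all its kernels have size $j$, and \emph{level} if this holds for some $j$. When these notions refer to a copy $R$ of $H$, we write $\ker_R$ and $w_R$.

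It is enough to consider level $k$-graphs.

\begin{prop}\label{prop:level}
For every non-empty $k$-graph $H$ there are a non-empty level subgraph $H^*$ and a constant $C$ such that $\rsat(n,H)\le\rsat(n-C,H^*)+Cn^{k-1}$.
\end{prop}

\begin{proof}
Suppose that $H$ is not level. Let $j$ be the largest size of a kernel, and let $H^-$ be formed by the edges with kernels of size $j$. As $H^-$ has fewer edges than $H$, by induction it suffices to prove the inequality with $H^-$ in place of $H^*$.

Let $C=|E(H)|\sum_{i=0}^{j-1}(k-i)$, and let $G^-$ be a smallest $H^-$-rainbow saturated $k$-graph on a set $V$ of $n-C$ vertices. For each $0\le i<j$, take $|E(H)|$ sets $P$ of $k-i$ new vertices, with all these sets disjoint. Give each $P$ its own new colour, and add in this colour every edge $A\cup P$ with $A\subseteq V$ and $|A|=i$. Call the result $G$.

A new vertex sees only one colour, so it has degree at most $1$ in any rainbow subgraph. Thus in a rainbow copy of $H$ every new edge would have a kernel of size less than $j$. The edges with kernels of size $j$ would form a rainbow copy of $H^-$ in $G^-$, which is impossible.

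Now add a non-edge contained in $V$, in some colour $c$. This creates a rainbow copy of $H^-$ in $V$. Extend it by placing the remaining vertices of $H$ of degree at least $2$ at unused vertices of $V$. Then complete the kernel of each edge of $E(H)\setminus E(H^-)$ with its own set $P$ of the right size, whose colour is not $c$. This gives a rainbow copy of $H$. Hence all new edges and all bad non-edges contain a new vertex. There are at most $Cn^{k-1}$ such sets, and Proposition~\ref{prop:absorb} applies.
\end{proof}

We need a standard family of hash functions.

\begin{prop}\label{prop:hash}
Let $|M|\le n$ and $L=2\lceil k^{k+1}\log n\rceil$. There are maps $\rho_1,\dots,\rho_L$ from $M$ to a $k$-set $\{x_1,\dots,x_k\}$ such that, for any distinct $y_1,\dots,y_k\in M$, at least two indices $\ell$ satisfy $\rho_\ell(y_i)=x_i$ for all $i$.
\end{prop}

\begin{proof}
Choose $L/2$ maps independently and uniformly at random. The expected number of tuples served by none of them is at most $n^k(1-k^{-k})^{L/2}<1$. Fix a choice which serves every tuple, and list each map twice.
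\end{proof}

The last tool will supply the other edges in the class of an added edge.

\begin{prop}\label{prop:flats}
Fix $1\le j<k$ and $m\ge2$. On every sufficiently large set $M$ there is an edge-coloured $k$-graph $D$ with $O(|M|^j)$ edges and the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item The edges containing any given $j$-set have at most $m-1$ colours.
\item For all but $O(|M|^j)$ of the $k$-sets $X\subseteq M$, and for every colour $c$, there are a $j$-set $A\subseteq X$ and edges $f_1,\dots,f_{m-1}$ of $D$, with distinct colours other than $c$, such that any two of $X,f_1,\dots,f_{m-1}$ intersect exactly in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a prime $p>2^k$, let $b=m^2k$, and choose $d$ with $bp^d\le|M|<bp^{d+1}$. Take a map $\pi\colon M\to\F_p^d$ whose fibres have sizes between $b$ and $bp$. Give each vertex a tag in $\mathbb Z/(m-1)\mathbb Z$ so that every fibre has at least $mk$ vertices with each tag. By a \emph{flat} we mean an affine subspace of dimension $j-1$.

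A $k$-set is an edge of $D$ if its image lies in a flat $F$ and any $j$ of its vertices have affinely independent images. The flat $F$ is then unique. The colour of the edge is $(F,\sigma)$, where $\sigma$ is the sum of its tags. Any $j$ vertices of an edge determine $F$, which proves (1). There are at most $p^{dj}\le|M|^j$ flats, each with a preimage of bounded size. So only $O(|M|^j)$ of the $k$-sets have their image in a flat, and these include all the edges.

Let $X$ be any other $k$-set. It has $j+1$ vertices with affinely independent images, so it has two $j$-subsets whose images span different flats. One of them, say $A$, spans a flat $F$ such that $c$ is not of the form $(F,\sigma)$. Extend $\pi(A)$ to a sequence of $k$ points of $F$, any $j$ of which are affinely independent. For $j=1$ we just repeat the point. For $j\ge2$ each new point has to avoid fewer than $2^k<p$ hyperplanes of $F$, which is possible.

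Now choose $f_1,\dots,f_{m-1}$ in turn, each consisting of $A$ and one unused vertex outside $X$ above each of the $k-j$ new points. Fewer than $mk$ vertices are excluded at any step, so the tags can be prescribed freely. Choosing different sums for the $m-1$ edges proves (2).
\end{proof}

\section{The construction}\label{sec:constr}

Fix an edge $e=\{x_1,\dots,x_k\}$ of $H$. For a non-empty set $T\subseteq V(H)\setminus e$, write
\[
E_T=\{f\in E(H):f\setminus e=T\}.
\]
We call $T$ a \emph{type} if $E_T\neq\emptyset$. The sets $E_T$ partition $E(H)\setminus\{e\}$. A type is \emph{tame} if $|T|=1$, $|E_T|=1$, or $|E_T|=\binom k{|T|}$. Thus $H$ is tame exactly when all types are tame for every choice of $e$.

We shall replace $e$ by a large linearly ordered set $M$. For each type $T$, any $k$ vertices of $M$ should see exactly as many colours as are needed for $E_T$. For tame types this can be arranged directly.

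\begin{lem}\label{lem:phi}
Let $T$ be a tame type with $|E_T|\ge2$. There is a function $\varphi_T$ on the $(k-|T|)$-subsets of $M$ with the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $X=\{y_1<\dots<y_k\}\subseteq M$, then $\varphi_T$ takes exactly $|E_T|$ values on subsets of $X$, and it takes distinct values on the sets $\{y_i:x_i\in f\}$ with $f\in E_T$.
\item If $J\subseteq M$ and $|J|<k$, then $\varphi_T$ takes fewer than $|E_T|$ values on subsets of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $|T|<k$. If $|E_T|=\binom k{|T|}$, take $\varphi_T(A)=A$. Otherwise $|T|=1$. Let $i_1<\dots<i_m$ be the indices $i$ for which $T\cup(e\setminus\{x_i\})$ is an edge, so that $m=|E_T|$, and set
\[
\varphi_T(\{a_1<\dots<a_{k-1}\})=(a_{i_1},\dots,a_{i_{m-1}}).
\]
The $s$th element of $X\setminus\{y_i\}$ is $y_s$ if $s<i$, and $y_{s+1}$ otherwise. Hence $\varphi_T(X\setminus\{y_i\})$ determines, and is determined by, the number of $i_1,\dots,i_{m-1}$ that are less than $i$. This number lies in $\{0,\dots,m-1\}$ and equals $r-1$ when $i=i_r$, which proves (1). For (2), observe that $J$ has at most one subset of size $k-1$.
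\end{proof}

For the remaining types, the roles of the vertices of $M$ will be assigned by hash functions.

\begin{constr}\label{constr}
We describe three versions. In each, some types are declared to be \emph{hashed}, and we choose integers $L,q$ and maps $s_1,\dots,s_L\colon V(H)\setminus e\to[q]$. In versions B and C, the integer $L$ and the maps $\rho_\ell\colon M\to e$ are those of Proposition~\ref{prop:hash}.
\begin{description}
\item[Version A.] This is available only if all types are tame. No type is hashed, and $L=q=1$.
\item[Version B.] The types with $|T|\ge2$ are hashed. Let $q$ be the least prime with $q\ge|V(H)|$ and $q^2\ge L$, so that $q=O(\sqrt{\log n})$, and identify $[q]$ with $\F_q$. Choose distinct elements $z_v\in\F_q$ and distinct pairs $(\alpha_\ell,\beta_\ell)\in\F_q^2$, and set $s_\ell(v)=\alpha_\ell+\beta_\ell z_v$.
\item[Version C.] All types are hashed, $q=L=O(\log n)$, and $s_\ell(v)=\ell$ for all $v$.
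\end{description}
In version B, two of the maps $s_\ell$ agree on at most one vertex. So in every version the maps $s_\ell$ have distinct restrictions to each hashed type. A type that is not hashed is tame. We call it \emph{plain} if $|E_T|=1$, and \emph{private} otherwise.

We define an edge-coloured $k$-graph $G$ on $n$ vertices. Its vertex set is the disjoint union of $M$ and the \emph{core} $E(H)\times(V(H)\setminus e)\times[q]$. The core vertex $(g,v,i)$ has \emph{label} $v$ and belongs to \emph{system} $g$. For $g\in E(H)$ and $\ell\in[L]$, define the \emph{section}
\[
S(g,\ell)=\{(g,v,s_\ell(v)):v\in V(H)\setminus e\},
\]
and let $T(g,\ell)$ consist of its vertices with labels in $T$. For all $g$ and $\ell$, every type $T$ and every $(k-|T|)$-set $A\subseteq M$, we treat $T(g,\ell)\cup A$ as follows.
\begin{itemize}
\item If $T$ is plain and $E_T=\{f\}$, it is an edge of colour $f$.
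\item If $T$ is private, it is an edge of colour $(g,T,\varphi_T(A))$.
\item If $T$ is hashed, it is an edge exactly when $f=T\cup\rho_\ell(A)$ belongs to $E_T$, and then it has colour $f$.
\end{itemize}
Such an edge is said to have type $T$ and to belong to system $g$. The definition is consistent, because $T(g,\ell)$ determines $\ell$ when $T$ is hashed, and the first two colours do not depend on $\ell$. Finally, for each $g$, we recolour with $e$ all edges of system $g$ that have colour $g$.
\end{constr}

\begin{prop}\label{prop:cost}
No $k$-subset of $M$ is bad in $G$. Consequently, if $G$ has no rainbow copy of $H$, then $\rsat(n,H)=O(qn^{k-1})$.
\end{prop}

\begin{proof}
Let $X=\{y_1<\dots<y_k\}\subseteq M$. In versions B and C choose $\ell$ with $\rho_\ell(y_i)=x_i$ for all $i$, and in version A let $\ell=1$. For every $g$, the set $X\cup S(g,\ell)$ contains a copy of $H$ minus the edge $e$, in which $y_i$ plays the role of $x_i$. This copy is rainbow, by Lemma~\ref{lem:phi}(1). Each of its colours either lies in $E(H)\setminus\{g\}$ or is private to system $g$.

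Suppose that $X$ is added in colour $c$. If $c\in E(H)$, take $g=c$. If $c$ is private to some system, let $g$ be a different system. Otherwise take any $g$. In each case we obtain a rainbow copy of $H$. Thus all edges and all bad non-edges meet the core, which has $O(q)$ vertices, and the last assertion follows from Proposition~\ref{prop:absorb}.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:proof}

Theorem~\ref{thm:main} rests on the following two propositions.

\begin{prop}\label{prop:free}
Let $G$ be given by any version of Construction~\ref{constr}. Then $G$ has no rainbow copy of $H$ if either
\begin{enumerate}[label=\rm(\arabic*)]
\item some type is private, or
\item every edge of $H$ is single and $e$ has maximum weight.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:low}
If $H$ is a non-empty $j$-level $k$-graph with $j<k$, then $\rsat(n,H)=O(n^{k-1})$.
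\end{prop}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:level} and~\ref{prop:low}, we may assume that $H$ is $k$-level. Then every edge is its own kernel, and so is single. Apply version B of Construction~\ref{constr} to an edge of maximum weight. By Propositions~\ref{prop:free} and~\ref{prop:cost}, we have $\rsat(n,H)=O(qn^{k-1})=O(n^{k-1}\sqrt{\log n})$.
\end{proof}

\subsection{Rainbow copies in the construction}

For $W\subseteq V(H)\setminus e$, let $H_W$ be the subgraph of $H$ induced by $e\cup W$, including any isolated vertices. The next lemma shows that a rainbow copy using all the labels has a very restricted form.

\begin{lem}\label{lem:key}
Let $R$ be a rainbow copy of $H_W$ in $G$, and suppose that the set of labels of its core vertices is exactly $W$. Put $J=V(R)\cap M$. Then there is a type $T_0\subseteq W$ with $|E_{T_0}|=1$ such that
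\begin{enumerate}[label=\rm(\arabic*)]
\item $R$ has exactly two edges $a,b$ of type $T_0$, and $a\cap b=J$;
\item $R$ has exactly $|E_T|$ edges of every other type $T\subseteq W$.
\end{enumerate}
Moreover, $W$ contains no private type.
\end{lem}

\begin{proof}
Let $r_v\ge1$ be the number of vertices of $R$ with label $v\in W$. Counting vertices and edges gives
\begin{equation}\label{eq:count}
|J|+\sum_{v\in W}(r_v-1)=k
\qquad\text{and}\qquad
|E(R)|=1+\sum_{T\subseteq W}|E_T|,
\end{equation}
where the last sum is over types. In particular $|J|\le k$.

If the edges of $R$ of type $T$ all belong to one system, then there are at most $|E_T|$ of them. For private $T$ this follows from Lemma~\ref{lem:phi}. For other $T$, the edges of type $T$ in one system have at most $|E_T|$ colours altogether. By \eqref{eq:count}, therefore, $R$ has edges $a,b$ of the same type $T_0$ in different systems.

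It follows that $r_v\ge2$ for all $v\in T_0$, and that $|J|\ge|a\cap M|=k-|T_0|$. The first equation in \eqref{eq:count} now forces
\[
|J|=k-|T_0|,\qquad r_v=2\ \text{ for }v\in T_0,\qquad r_v=1\ \text{ for }v\in W\setminus T_0.
\]
So $T_0$ is determined by $R$, and no other type has edges of $R$ in two systems. Every edge of $R$ of type $T_0$ contains $J$, and its core vertices are determined by its system. Hence it is $a$ or $b$, and (1) holds. We now have $|E(R)|\le2+\sum_{T\subseteq W,\,T\ne T_0}|E_T|$. Comparing with \eqref{eq:count} gives $|E_{T_0}|=1$ and (2).

Finally, suppose that $T\subseteq W$ is private. Then $T\ne T_0$, so the edges of $R$ of type $T$ belong to one system. As $|J|<k$, Lemma~\ref{lem:phi}(2) shows that there are fewer than $|E_T|$ of them, contradicting (2).
\end{proof}

\begin{lem}\label{lem:weight}
Suppose that no type is private, and let $R$ be a rainbow copy of $H$ in $G$. Then Lemma~\ref{lem:key} applies to $R$ with $W=V(H)\setminus e$, and
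\begin{equation}\label{eq:weight}
w_R(a)=w(e)+\sum_{v\in a\setminus J}\bigl(d_R(v)-1\bigr).
\end{equation}
The same identity holds with $b$ in place of $a$.
\end{lem}

\begin{proof}
All colours of $G$ lie in $E(H)$, so $R$ uses every one of them. A colour $f\ne e$ occurs only on edges of type $f\setminus e$. As $H$ has no isolated vertices, every label therefore occurs in $R$.

An edge of $R$ of type $T$ has $k-|T|$ vertices in $J$, and an edge in $E_T$ has $k-|T|$ vertices in $e$. So Lemma~\ref{lem:key} gives
\[
\sum_{v\in J}d_R(v)=|J|+\sum_{f\in E(H)\setminus\{e\}}|f\cap e|=|J|+w(e)-k.
\]
Since $|a\setminus J|=k-|J|$, this is equivalent to \eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Suppose that $G$ contains a rainbow copy of $H$.

Assume first that some type is private. Choose a minimal set $W\subseteq V(H)\setminus e$ such that $W$ contains a private type and $G$ has a rainbow copy $R$ of $H_W$ with all its labels in $W$. By Lemma~\ref{lem:key}, some $v\in W$ does not occur as a label in $R$. Put $W'=W\setminus\{v\}$. Then $R$ contains a rainbow copy of $H_{W'}$ with all its labels in $W'$, so by minimality $W'$ contains no private type. Hence every colour of $R$ lies in $E(H_{W'})$, a set which includes $e$. But $W$ contains a type that $W'$ does not, so $|E(R)|=|E(H_W)|>|E(H_{W'})|$. This contradicts the fact that $R$ is rainbow.

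We may now assume that no type is private and that (2) holds. Apply Lemma~\ref{lem:weight} to a rainbow copy $R$ of $H$. As $w(e)$ is maximum, \eqref{eq:weight} shows that all vertices of $a\setminus J$ and $b\setminus J$ have degree $1$ in $R$. Thus $\ker_R(a)=J=\ker_R(b)$, although every edge of $R$ is single.
\end{proof}

\subsection{Vertices of degree one}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
If $j=0$, then $H$ is a matching. Take $|E(H)|-1$ vertex-disjoint pairs of intersecting edges, colour all these edges differently, and add isolated vertices. There is no copy of $H$, and no $k$-set of isolated vertices is bad, so Proposition~\ref{prop:absorb} gives the result.

Now let $1\le j<k$. The intersection of two edges lies in both their kernels, so edges in different classes share fewer than $j$ vertices. Also, every edge has $k-j\ge1$ vertices of degree $1$. Whichever edge is chosen as $e$, it follows that $|E_T|=1$ for every type $T$. We consider two cases.

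\medskip\noindent\emph{Case 1: no edge of $H$ is single.}
Let $e$ belong to a smallest class, of size $m\ge2$. Form $H'$ by deleting the other $m-1$ edges of this class, together with their vertices of degree $1$. Let $G'$ be given by version A of Construction~\ref{constr} for $H'$ and $e$. All types are plain, so $G'$ has at most $|E(H')|<|E(H)|$ colours. Each of its edges has fewer than $j$ vertices in $M$. Form $G$ by adding on $M$ the $k$-graph $D$ of Proposition~\ref{prop:flats}, using new colours.

A rainbow copy $R$ of $H$ in $G$ would have to contain an edge of $D$. The kernel of this edge in $R$ is a $j$-subset of $M$ lying in at least $m$ edges of $R$. All these edges belong to $D$, contradicting Proposition~\ref{prop:flats}(1). So $G$ has no rainbow copy of $H$.

Next let $X\subseteq M$ be a non-edge to which Proposition~\ref{prop:flats}(2) applies, and let $c$ be a colour. Take $A,f_1,\dots,f_{m-1}$ as given there. Since all types are plain, the roles of the vertices of $e$ can be assigned to $X$ in any order, and we give the roles in $\ker(e)$ to $A$. As in Proposition~\ref{prop:cost}, adding $X$ in colour $c$ creates a rainbow copy of $H'$ on $X$ and a suitable section. The edges $f_1,\dots,f_{m-1}$ extend it to a rainbow copy of $H$. The core has bounded size, so $G$ has $O(n^{k-1})$ edges and bad non-edges, and Proposition~\ref{prop:absorb} applies.

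\medskip\noindent\emph{Case 2: some edge of $H$ is single.}
Let $e$ have maximum weight among the single edges, and let $G$ be given by version C of Construction~\ref{constr}. Its sections are pairwise disjoint. Every edge has at most $j-1\le k-2$ vertices in $M$, so $|E(G)|=O(n^{k-2}\log n)$.

Let $X$ be a $k$-set with at most one core vertex, and let $c$ be a colour. Choose a $j$-set $A\subseteq X\cap M$. Let $g=c$ if $c\in E(H)$, and let $g$ be arbitrary otherwise. By Proposition~\ref{prop:hash} there are two indices $\ell$ with $\rho_\ell(A)=\ker(e)$, and for one of them $S(g,\ell)$ is disjoint from $X$. Adding $X$ in colour $c$ creates a rainbow copy of $H$ on $X\cup S(g,\ell)$, with $X\setminus A$ playing the vertices of $e$ of degree $1$. So every bad non-edge has at least two core vertices, and there are $O(n^{k-2}\log^2n)$ of these. By Proposition~\ref{prop:absorb}, it remains to show that $G$ has no rainbow copy of $H$.

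Suppose that $R$ is such a copy, and take $a,b,J$ from Lemma~\ref{lem:weight}. For an edge $r$ of $R$ of type $T$, let $\theta(r)$ be the unique edge in $E_T$. By Lemma~\ref{lem:key}, the edge $f_0=\theta(a)=\theta(b)$ has two preimages under $\theta$, and every other edge of $E(H)\setminus\{e\}$ has one.

We first identify the kernels of $R$. A core vertex whose label has degree $1$ in $H$ sees only one colour, so it has degree at most $1$ in $R$. Each edge $r$ of $R$ has $k-j$ such vertices. As $R$ is $j$-level, $\ker_R(r)$ consists of the other $j$ vertices of $r$. At least one of these is in the core, so $\ker_R(r)$ determines the section $S(g,\ell)$ containing the core vertices of $r$. It then determines $\ker(\theta(r))$, which is obtained by taking the labels of its core vertices and applying $\rho_\ell$ to its vertices in $M$. Therefore $\theta$ maps each class of $R$ into a class of $H$.

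Let $H$ have $N$ classes, one of which is $\{e\}$. The preimages of the other $N-1$ classes partition $E(R)$, and the $N$ classes of $R$ refine this partition. The edges $a$ and $b$ lie in the same part, but in different classes of $R$, because they have no common core vertex. Hence this part is the union of exactly two classes of $R$, those of $a$ and $b$. Every other part is one class of $R$, of the same size as the corresponding class of $H$.

Now $R$ and $H$ have the same multiset of class sizes. So the classes of $a$ and $b$ have, in some order, the sizes of the classes of $e$ and $f_0$. In particular one of $a$ and $b$, say $a$, is single in $R$. Since $\ker_R(a)$ contains a core vertex, \eqref{eq:weight} gives $w_R(a)>w(e)$. This contradicts the choice of $e$.
\end{proof}

\section{Sharp bounds}\label{sec:sharp}

In this section we prove Theorems~\ref{thm:nolog} and~\ref{thm:finite}.

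\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
(1) Let $H$ be tame. Suppose first that, for some edge $e$, some type has $|E_T|\ge2$. This type is private in version A of Construction~\ref{constr}, so Propositions~\ref{prop:free}(1) and~\ref{prop:cost} give the result.

Otherwise $|E_T|=1$ for every edge $e$ and every type $T$. This property passes to subgraphs, so by Propositions~\ref{prop:level} and~\ref{prop:low} we may assume that $H$ is $k$-level. Now apply version A to an edge of maximum weight, and use Propositions~\ref{prop:free}(2) and~\ref{prop:cost}.

\medskip\noindent(2) Let $H$ be a uniformly random $k$-graph on $[h]$, and put $s=\lceil\sqrt h\rceil$. We claim that the following hold with probability $1-o(1)$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every set of $s$ vertices contains an edge.
\item For any two vertices $u,v$, there are $s$ disjoint $(k-1)$-sets $A$ such that $A\cup\{u\}$ and $A\cup\{v\}$ are edges.
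\item If $|J|<s$ and an injection $\psi\colon[h]\setminus J\to[h]$ maps every edge disjoint from $J$ to an edge, then $\psi$ is the identity.
\end{enumerate}
Property (i) fails with probability at most $h^s2^{-\binom sk}=o(1)$. Property (ii) follows from Chernoff's bound, applied to $\lfloor(h-2)/(k-1)\rfloor$ disjoint sets, and a union bound over $u$ and $v$.

For (iii), there are at most $h^{s+2m}$ pairs $(J,\psi)$ in which $\psi$ moves exactly $m\ge1$ vertices. Fix one. If a $k$-set $f\subseteq[h]\setminus J$ contains a vertex $u$ but not $\psi(u)$, then $\psi(f)\ne f$. There are at least $\frac mk\binom{h-s-2}{k-1}=\Omega_k(mh)$ such sets $f$. Since $\psi$ is injective, we can select at least a third of them so that the pairs $\{f,\psi(f)\}$ are disjoint. Independently for each selected $f$, with probability $1/4$ the set $f$ is an edge and $\psi(f)$ is not. So (iii) fails with probability at most $\sum_{m\ge1}h^{s+2m}\exp(-\Omega_k(mh))=o(1)$. This proves the claim.

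Now fix $H$ satisfying (i)--(iii), and an edge $e$. Take two disjoint copies, on sets $V_1$ and $V_2$, of the subgraph of $H$ induced by $[h]\setminus e$. Add a set $M$ of further vertices to make $n$ in total, and add as edges all $k$-sets which meet $M$ and exactly one of $V_1,V_2$. Colour all edges differently. Adding a $k$-subset of $M$ creates two copies of $H$ with no other edge in common, so no such set is bad.

Suppose that this $k$-graph contains a copy of $H$, and let $J$ be the set of vertices of $H$ placed in $M$. Then $J$ contains no edge, so $|J|<s$ by (i). By (ii), the subgraph of $H$ induced by $[h]\setminus J$ is connected, so it is placed inside $V_1$ or inside $V_2$. This gives an injection $\psi\colon[h]\setminus J\to[h]\setminus e$ which maps edges to edges. It is not the identity, since $e\not\subseteq J$, and this contradicts (iii). Proposition~\ref{prop:absorb} now gives $\rsat(n,H)=O(n^{k-1})$.
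\end{proof}

The lower bound below applies to every link the random-choice argument used for graphs in~\cite{GLP}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $H$ has minimum degree at least $2$, then all its edges are single. Apply version C of Construction~\ref{constr} to an edge of maximum weight. The colours lie in $E(H)$, which we identify with a subset of $[t]$. By Proposition~\ref{prop:free} there is no rainbow copy of $H$, and by Proposition~\ref{prop:cost} all edges and bad non-edges meet the core. The core has $O(\log n)$ vertices, so Proposition~\ref{prop:absorb} gives the upper bound.

For the lower bound, let $G$ be a $K_r^{(k)}$-rainbow saturated $k$-graph on $n$ vertices for the palette $[t]$. Fix a set $S$ of $k-2$ vertices. Its link is the graph on the other $N=n-k+2$ vertices in which $xy$ is an edge when $S\cup\{x,y\}\in E(G)$, with the colour of that edge. Let the link have $m$ edges.

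If $xy$ is a non-edge of the link, then adding $S\cup\{x,y\}$ to $G$ creates a rainbow $K_r^{(k)}$. As $r>k$, there is a vertex $z$ such that $xz$ and $yz$ are edges of the link with different colours. Choose colours $c_z\in[t]$ for all vertices $z$, independently and uniformly at random. Let $U$ be the set of vertices $x$ such that every edge $xz$ of the link has colour $c_z$. By the previous observation $U$ is a clique of the link, so $|U|\le1+\sqrt{2m}$. By convexity,
\[
1+\sqrt{2m}\ge\mathbb E|U|=\sum_xt^{-d(x)}\ge Nt^{-2m/N},
\]
where $d(x)$ is the degree in the link. If $m\le N\log N$, this gives $t^{2m/N}\ge N^{1/2-o(1)}$. So in any case $m=\Omega(n\log n)$. Summing over all $S$ counts each edge of $G$ exactly $\binom k2$ times, and hence $|E(G)|=\Omega(n^{k-1}\log n)$.
\end{proof}

\section{Conclusion and open problems}

Theorem~\ref{thm:main} leaves a gap of $\sqrt{\log n}$ from the exact analogue of Pikhurko's theorem.

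\begin{qn}
Is $\rsat(n,H)=O(n^{k-1})$ for every non-empty $k$-graph $H$?
\end{qn}

By Propositions~\ref{prop:level} and~\ref{prop:low}, it is enough to consider $k$-graphs with minimum degree at least $2$. The loss comes only from types that are not tame. The simplest has $k=3$ and $T=\{u,v\}$, where $uvx_1$ and $uvx_2$ are edges but $uvx_3$ is not. If the edges $uvy$ with $y\in M$ have two colours, then many copies of $T$ are needed to separate the pairs of $M$. If they have more colours, then the count in Lemma~\ref{lem:key} fails.

For graphs without isolated vertices, only stars have a quadratic saturation number for a fixed palette~\cite{GLP}. The proof of Theorem~\ref{thm:finite} gives $\rsat_t(n,H)=O(n^{k-1}\log n)$ whenever $t\ge|E(H)|$ and all edges of $H$ are single, but the remaining case is open.

\begin{qn}
For which $k$-graphs $H$ and which $t\ge|E(H)|$ is $\rsat_t(n,H)=\Theta(n^k)$?
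\end{qn}

\end{document}
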